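\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\HF}{HF^+}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\title[Rational singularities and L-spaces]{A short proof that a surface singularity is rational if and only if its link is an L-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of both directions of N\'emethi's theorem that a normal surface singularity is rational exactly when its link is an L-space. One direction comes down to the fact that an effective divisor on a K\"ahler surface has positive area. The other is an exact triangle argument which reduces to a blown-up ball. No foliations, group orderings, contact structures, lattice cohomology or bordered Floer homology are used.
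\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}[N\'emethi \cite{N17}]
A complex normal surface singularity is rational if and only if its link is an L-space.
\end{theorem}

\subsection*{Previous proofs}
N\'emethi \cite{N05} proved that rational singularities have L-space links. He extended the computation of $\HF$ by Ozsv\'ath and Szab\'o \cite{OSpl} to almost rational graphs, and then analysed the answer with graded roots. I know of three routes to the converse.

\begin{enumerate}
\item The proof in \cite{N17} starts from the almost rational case and inducts on the JSJ decomposition, gluing left-orders or foliations. It needs the L-space conjecture for graph manifolds \cite{BC,HRRW}.
\item Zemke \cite{Z} identified Heegaard Floer homology with lattice homology, using a bordered form of the link surgery formula. The theorem then follows from the lattice criterion for rationality \cite{N05,N08}.
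\item Bodn\'ar and Plamenevskaya \cite{BP} showed that, for a non-rational singularity with rational homology sphere link, the canonical contact invariant is not in the image of $U$. This implies the converse, and is the shortest earlier route I know. It uses a Stein structure on the minimal resolution \cite{BO}, Plamenevskaya's theorem on contact invariants of Stein fillings \cite{P}, the structure of the canonical graded root \cite{N05}, and a separate analysis of the blow-ups leading to a good resolution.
\end{enumerate}

\subsection*{What is new}
The statement is N\'emethi's, and the contribution here is the proof. We derive both implications directly from Artin's inequality \eqref{artin}, using one relation between cobordism maps (Lemma~\ref{rel}). There are two simplifications.

\emph{L-space implies rational} (Section~\ref{hard}). We apply the relation once, to the whole resolution, placed inside a projective surface. A cycle violating Artin's inequality gives a basic class violating the Taubes-type inequality of \cite{OSsy}. There is no induction, no case distinction, no minimality assumption and no combinatorics of the graph.

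\emph{Rational implies L-space} (Section~\ref{easy}). We do not identify $\HF$ with a combinatorial module. We show that a certain kernel does not depend on the weights of a rational graph, and then choose weights for which the plumbing is a blown-up ball.

From Floer theory we quote only general theorems of Ozsv\'ath and Szab\'o, and the fact that lens spaces are L-spaces. The deepest is their theorem on closed symplectic four-manifolds, (F5) below. Routes (1) and (3) already depend on it: in its form for Lefschetz fibrations it is the source both of the obstruction to taut foliations on L-spaces \cite{OSge} and of \cite{P}.

Several ingredients are borrowed. For one vertex, Lemma~\ref{rel} is the adjunction relation for spheres, and its proof follows \cite{OSsy}. Testing a filling against the mixed invariant of a cap is an idea from \cite{P}. Formulas \eqref{AB} come from \cite{OSpl}. Lemma~\ref{comb} condenses arguments in the style of \cite{L,OSpl,N05}. All four lemmas are proved in full.

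\section{Quoted results and notation}

\subsection*{Singularities}
Take any good resolution of a normal surface singularity, with canonical class $K$. Its intersection form is negative definite. The link is a rational homology sphere if and only if the exceptional divisor is a tree of spheres. For an integral cycle $l$ supported on the exceptional divisor put
\[
\chi(l)=-\tfrac12\,(K\cdot l+l^2),
\]
and write $l>0$ if $l$ is effective and non-zero. Artin's criterion \cite[Proposition~1]{A66} says that the singularity is rational if and only if
\begin{equation}\label{artin}
\chi(l)\ge 1\qquad\text{for all } l>0 .
\end{equation}
We also use that an isolated singularity is isomorphic to a germ of an algebraic variety \cite[Theorem~3.8]{A69}, \cite{A68}.

\subsection*{Floer homology}
Coefficients are in $\F=\Z/2$; see the final remark for other choices. Let $\T=\F[U,U^{-1}]/U\F[U]=\HF(S^3)$, with lowest generator $\theta$. For a rational homology sphere $Y$, each $\HF(Y,\ft)$ is the sum of a shifted copy of $\T$ and a finite-dimensional graded $\F[U]$-module. An \emph{L-space} is a rational homology sphere for which all the finite summands vanish. Equivalently, $\ker U$ has dimension one in each $\HF(Y,\ft)$. This does not depend on the orientation.

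In (F1) and (F2), $W$ is a cobordism between rational homology spheres, and $F_{W,\s}$ is the map on $\HF$ given by a spin$^c$ structure $\s$.

\begin{itemize}
\item[(F1)] \cite{OS4} The map $F_{W,\s}$ is $U$-linear, of degree $c_1(\s)^2/4$ plus a constant depending only on $W$. If $W$ is cut in two along a rational homology sphere, $F_{W,\s}$ is the composite of the maps of the pieces. If $\s'$ extends $\s$ to $W\#\CPb$, and $c_1(\s')$ has value $j$ on the exceptional sphere, then the map of $\s'$ is $U^{(j^2-1)/8}F_{W,\s}$.

\item[(F2)] \cite[\S8]{OS4}, \cite[\S9]{OSab} If $b^+(W)>0$, the map on $HF^\infty$ is zero. So $F_{W,\s}=0$ if the incoming end is an L-space. If $b^+(W)=b_1(W)=0$, the map on $HF^\infty$ is an isomorphism. So $F_{W,\s}$ is onto if the outgoing end is $S^3$.

\item[(F3)] \cite[Theorem~9.12]{OSpr} Attach a two-handle to $Y_0$ along a framed knot, a second along a $(-1)$-framed meridian of the knot, and a third along a $(-1)$-framed meridian of that meridian. This gives cobordisms $Y_0\to Y_1\to Y_2\to Y_0$. Read backwards and summed over spin$^c$ structures, they induce an exact sequence
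\[
\HF(-Y_0)\longrightarrow \HF(-Y_2)\xrightarrow{\ A\ }\HF(-Y_1)\xrightarrow{\ B\ }\HF(-Y_0).
\]

\item[(F4)] \cite[\S\S8--9]{OS4} For a closed four-manifold $Z$ with $b^+>1$, the invariant $\Phi_{Z,\s}(U^m)$ is the coefficient of $\theta$ in $U^mF^{\mix}_{Z,\s}(\theta^-)$. Here $F^{\mix}_{Z,\s}$ is the mixed map of $Z$ minus two balls, and $\theta^-$ generates $HF^-(S^3)$. If $Z=C\cup X$ is split along a rational homology sphere and $b^+(C)>1$, then placing the admissible cut in $C$ gives
\[
F^{\mix}_{Z,\s}=F_{X,\s|X}\circ F^{\mix}_{C,\s|C},
\]
with one ball removed from each piece.

\item[(F5)] \cite[Theorem~1.1]{OSsy} Let $(Z,\omega)$ be a closed symplectic four-manifold with $b^+>1$. Let $\s_0$ be its canonical spin$^c$ structure, so $c_1(\s_0)=-K_Z$. Then $\Phi_{Z,\s_0}(1)=1$, and $\Phi_{Z,\s}\equiv0$ whenever $c_1(\s)\cdot[\omega]<c_1(\s_0)\cdot[\omega]$.
\end{itemize}

\subsection*{Plumbings}
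Let $\Gamma$ be a negative definite forest with weights $e_v$. Let $X(\Gamma)$ be its plumbing of spheres, that is, a four-ball with one two-handle for each vertex, and put $Y(\Gamma)=\partial X(\Gamma)$. The vertices form a basis of $L=H_2(X(\Gamma);\Z)$. We have $v^2=e_v$, and for $u\ne v$ the product $u\cdot v$ is $1$ if they are adjacent and $0$ otherwise.

By $c_1$, the spin$^c$ structures on $X(\Gamma)$ are the \emph{characteristic vectors}: the $k\in L\otimes\Q$ with $k\cdot v\in e_v+2\Z$ for all $v$. Two of them agree on $Y(\Gamma)$ exactly when they are congruent modulo $2L$. The canonical class is given by $K\cdot v=-e_v-2$, and $\chi$ is defined as before.

Removing a ball turns $X(\Gamma)$ into a cobordism from $-Y(\Gamma)$ to $S^3$. Thus each characteristic vector gives a map
\[
F_k\colon \HF(-Y(\Gamma))\longrightarrow\T .
\]
It vanishes on all spin$^c$ summands except the one determined by $k$.

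\begin{lemma}\label{rel}
Let $\Gamma'\subseteq\Gamma$ be an induced subgraph such that $Y(\Gamma')$ is an L-space. Let $l\in L$ be supported on $\Gamma'$, let $k$ be characteristic, and suppose that $m=\frac12(k\cdot l+l^2)\ge0$. Then
\[
F_k=U^mF_{k+2l}.
\]
\end{lemma}

\begin{proof}
First let $\Gamma'=\Gamma$. Both sides are supported on the same spin$^c$ summand, which is a copy of $\T$. Both are onto, by (F2) and because $U$ is onto on $\T$. They have the same degree, since $(k+2l)^2-k^2=8m$. The graded pieces of $\T$ are $0$ or $\F$, so a homogeneous surjection $\T\to\T$ is determined by its degree.

In general, cut $X(\Gamma)$ along $Y(\Gamma')$. The spin$^c$ structures $k$ and $k+2l$ agree outside $X(\Gamma')$. So the claim follows from the first case, applied to $\Gamma'$, and (F1).
\end{proof}

\section{If the link is an L-space, the singularity is rational}\label{hard}

Suppose that the link $Y$ is an L-space. In particular it is a rational homology sphere. So in any good resolution, a small regular neighbourhood $X$ of the exceptional divisor is the plumbing $X(\Gamma)$ of a tree. We need a standard compactification.

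\begin{lemma}\label{embed}
For some good resolution, $X$ embeds holomorphically in a smooth projective surface $Z$ with $b^+(Z)>1$.
\end{lemma}

\begin{proof}
Realize the singularity as a point $o$ of a projective surface $S$. Take a projective resolution $Z_0\to S$ which is good over $o$, and let $D$ be the pull-back of the hyperplane class. By Bertini's theorem, a general hypersurface of degree $2n$ pulls back to a smooth curve in $Z_0$ missing the fibre over $o$. Let $Z\to Z_0$ be the double cover branched along this curve, defined by $\mathcal O(nD)$. A small $X$ misses the curve and is simply connected, so it lifts to $Z$. Since $D$ is nef and $D^2>0$, Riemann--Roch gives $p_g(Z)\ge h^0(K_{Z_0}+nD)>0$ for large $n$. Then $b^+(Z)=2p_g(Z)+1\ge3$.
\end{proof}

Let $\omega$ be a K\"ahler form on $Z$, and $\s_0$ the canonical spin$^c$ structure. Since $X$ is negative definite, $C=Z\setminus\operatorname{int}X$ has $b^+(C)=b^+(Z)>1$. Put
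\[
c=F^{\mix}_{C,\s_0|C}(\theta^-)\in\HF(-Y).
\]

Suppose that the singularity is not rational. By \eqref{artin} there is a cycle $l>0$ with $m=\frac12(K\cdot l+l^2)\ge0$. Apply Lemma~\ref{rel} to $\Gamma'=\Gamma$, the vector $-K$ and the cycle $-l$:
\begin{equation}\label{key}
F_{-K}(c)=U^mF_{-K-2l}(c).
\end{equation}
The spin$^c$ structures $\s_0$ and $\s=\s_0-\operatorname{PD}(l)$ agree on $C$. On $X$ they restrict to $-K$ and $-K-2l$. By (F4), the coefficients of $\theta$ in \eqref{key} give
\[
\Phi_{Z,\s_0}(1)=\Phi_{Z,\s}(U^m).
\]
By (F5) the left side is $1$. The right side is $0$, again by (F5), because $l$ is a non-zero effective divisor and so
\[
c_1(\s)\cdot[\omega]=c_1(\s_0)\cdot[\omega]-2\int_l\omega\;<\;c_1(\s_0)\cdot[\omega].
\]
This contradiction shows that the singularity is rational. \qed

\section{If the singularity is rational, the link is an L-space}\label{easy}

Call a weighted forest \emph{rational} if it is negative definite and satisfies \eqref{artin}. A good resolution of a rational singularity is the plumbing of a rational tree. Indeed, an exceptional curve of genus $g$ has $\chi=1-g$, so all the curves are spheres. Their sum then has $\chi=\#\text{vertices}-\#\text{edges}$, so the connected dual graph is a tree. It therefore suffices to prove that $Y(\Gamma)$ is an L-space for every rational forest $\Gamma$.

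For a negative definite forest $\Gamma$, define
\[
H(\Gamma)=\ker U\subset\HF(-Y(\Gamma)),\qquad
f_k=F_k|_{H(\Gamma)}\colon H(\Gamma)\to\F\theta,\qquad
N(\Gamma)=\bigcap_k\ker f_k .
\]
The space $H(\Gamma)$ is finite-dimensional, and only finitely many $k$ have a given square. So for degree reasons \emph{only finitely many $f_k$ are non-zero}.

The boundary of a one-vertex plumbing is a lens space or $S^3$. Lemma~\ref{rel} with $l=\pm v$ therefore gives
\begin{equation}\label{moves}
f_k=f_{k\pm2v}\quad\text{if }\pm k\cdot v=-e_v,
\qquad\qquad
f_k=0\quad\text{if }|k\cdot v|>-e_v .
\end{equation}

\begin{lemma}\label{comb}
If $\Gamma$ is rational and $N(\Gamma)=0$, then $Y(\Gamma)$ is an L-space.
\end{lemma}

\begin{proof}
Fix a class of characteristic vectors modulo $2L$. We show that all the non-zero $f_k$ in this class are equal. Since $N(\Gamma)=0$, the corresponding summand of $H(\Gamma)$ then has dimension at most one, as required. Call $k$ \emph{low} if $k\cdot v\le K\cdot v=-e_v-2$ for all $v$.

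\emph{(a) Every non-zero $f_k$ equals $f_{k'}$ for a low $k'$ in the same class.}
If $k$ is not low, then by parity $k\cdot v\ge-e_v$ for some $v$. As $f_k\ne0$, \eqref{moves} gives $f_k=f_{k+2v}$. Repeat with $k+2v$. The vectors obtained are distinct, so the process stops by finiteness.

\emph{(b) If $h$ is low and $l>0$, then $f_{h+2l}=0$.}
We induct on the sum of the coefficients of $l$. By \eqref{artin},
\[
(h+2l+K)\cdot l\le 2K\cdot l+2l^2=-4\chi(l)<0 .
\]
So some $v$ in the support of $l$ has $(h+2l)\cdot v<-K\cdot v=e_v+2$. By parity, $(h+2l)\cdot v\le e_v$. If this inequality is strict, then $f_{h+2l}=0$ by \eqref{moves}. If it is an equality, then $l\ne v$, because $(h+2v)\cdot v\le e_v-2$. So $l-v>0$, and $f_{h+2l}=f_{h+2(l-v)}=0$ by \eqref{moves} and induction.

\emph{(c) At most one low $k$ in the class has $f_k\neq0$.}
Let $k,k'$ be two such vectors. Write $k-k'=2a-2b$, where $a,b\ge0$ have disjoint supports, and put $h=k-2a=k'-2b$. If $v$ is outside the support of $a$, then $a\cdot v\ge0$, so $h\cdot v\le k\cdot v$. Otherwise $v$ is outside the support of $b$, and $h\cdot v\le k'\cdot v$. Hence $h$ is low, and (b) forces $a=b=0$.
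\end{proof}

\begin{lemma}\label{step}
Let $\Gamma^+$ be obtained from $\Gamma$ by raising the weight of a vertex $v$ by one, and suppose that $\Gamma^+$ is negative definite. If $Y(\Gamma-v)$ is an L-space and $N(\Gamma-v)=0$, then $N(\Gamma^+)\cong N(\Gamma)$.
\end{lemma}

\begin{proof}
Apply (F3) to $Y_0=Y(\Gamma-v)$ and the handle of $v$, so that $Y_1=Y(\Gamma)$. The second handle adds a $(-1)$-vertex $w$ adjacent to $v$. The resulting plumbing is $X(\Gamma^+)\#\CPb$, where $w$ is the exceptional class and $v+w$ is the raised vertex. So $Y_2=Y(\Gamma^+)$.

The third handle adds a $(-1)$-vertex $w'$ adjacent to $w$. This makes the form indefinite, since $(w+w')^2=0$ and $(w+w')\cdot v=1$. So the third cobordism has $b^+=1$, and its map is zero by (F2). Hence $A$ is injective, and taking kernels of $U$ gives an exact sequence
\[
0\longrightarrow H(\Gamma^+)\xrightarrow{\ A\ }H(\Gamma)\xrightarrow{\ B\ }H(\Gamma-v).
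\]

Write characteristic vectors of $\Gamma$ and of $\Gamma^+$ as $(k,i)$, where $k$ is the restriction to $\Gamma-v$ and $i$ is the value on the remaining vertex. Write $f^+$ for the functionals of $\Gamma^+$. By (F1),
\begin{equation}\label{AB}
f_k\circ B=\sum_i f_{(k,i)},
\qquad\qquad
f_{(k,i)}\circ A=f^+_{(k,i-1)}+f^+_{(k,i+1)} .
\end{equation}
The first formula is the composition law. For the second, sum over the extensions of $(k,i)$ having an odd value $j$ on $w$. Such an extension has value $i+j$ on $v+w$, so it contributes $U^{(j^2-1)/8}f^+_{(k,i+j)}$. This is zero unless $j=\pm1$.

The second formula gives $A(N(\Gamma^+))\subseteq N(\Gamma)$. Conversely, let $x\in N(\Gamma)$. The first formula gives $Bx\in N(\Gamma-v)=0$, so $x=Ay$ with $y\in H(\Gamma^+)$. By the second formula, for each $k$ the value $f^+_{(k,i')}(y)$ does not depend on $i'$. It vanishes for large $i'$ by finiteness, so $y\in N(\Gamma^+)$. Thus $A$ restricts to the required isomorphism.
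\end{proof}

We need two observations about rational forests. First, \emph{deleting a vertex or lowering a weight preserves rationality}. Both operations preserve negative definiteness. They preserve \eqref{artin} because, for $l=\sum l_vv$,
\[
\chi(l)=\sum_v l_v-\sum_v e_v\binom{l_v}{2}-\sum_{\text{edges }uv}l_ul_v .
\]

Second, \emph{every forest has a rational weighting $\Gamma_0$ with $N(\Gamma_0)=0$}. Choose a root in each component and set
\[
e_v=-1-\#\{\text{children of }v\}.
\]
Put $m_v=l_v-l_{\mathrm{parent}(v)}$, with $m_v=l_v$ at a root. Then $l^2=-\sum m_v^2$ and $K\cdot l=-\sum m_v$. So $\Gamma_0$ is negative definite, and $\chi(l)=\frac12\sum m_v(m_v+1)$ is a sum of non-negative terms. If $l>0$, a vertex of its support nearest to a root has $m_v>0$. Hence $\Gamma_0$ is rational. Blowing down childless vertices one at a time shows that $X(\Gamma_0)$ is a blown-up four-ball. By the blow-up formula in (F1), some $F_k$ is an isomorphism, so $N(\Gamma_0)=0$.

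\begin{proof}[End of the proof]
By Lemma~\ref{comb} it suffices to show that $N(\Gamma)=0$ for every rational forest $\Gamma$. We induct on the number of vertices. For the empty forest the only map $F_k$ is the identity of $\T$.

In general, let $\Gamma_0$ be the above weighting of the same forest. Let $\Gamma_1$ carry, at each vertex, the smaller of the weights of $\Gamma$ and $\Gamma_0$. Both $\Gamma$ and $\Gamma_0$ are reached from $\Gamma_1$ by raising one weight by one at a time, and all the intermediate forests are rational. At each step, deleting the raised vertex leaves a smaller rational forest. By induction it has $N=0$, and by Lemma~\ref{comb} its boundary is an L-space. So Lemma~\ref{step} applies at each step, and
\[
N(\Gamma)\cong N(\Gamma_1)\cong N(\Gamma_0)=0. \qedhere
\]
\end{proof}

\begin{remark}
Over any other field, Lemma~\ref{rel} holds up to a non-zero scalar, and the terms in \eqref{AB} acquire signs (compare \cite[\S2.1]{OSpl}). Neither change affects the argument, with ``equal'' read as ``proportional'' in Lemma~\ref{comb}. So the theorem holds over every field, and hence over $\Z$. The further equivalences in \cite{N17}, with left-orderability and with taut foliations, follow from the theorem by quoting \cite{BC,HRRW}, exactly as they do there.
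\end{remark}

\begin{thebibliography}{99}

\bibitem{A66} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{A68} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem{A69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{BP} J. Bodn\'ar and O. Plamenevskaya, \emph{Heegaard Floer invariants of contact structures on links of surface singularities}, Quantum Topol. 12 (2021), 411--437.

\bibitem{BO} F. Bogomolov and B. de Oliveira, \emph{Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. 207 (1997), 25--41.

\bibitem{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017), 159--234.

\bibitem{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. 156 (2020), 604--612.

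\bibitem{L} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972), 597--608.

\bibitem{N05} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005), 991--1042.

\bibitem{N08} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. 44 (2008), 507--543.

\bibitem{N17} A. N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. 210 (2017), 69--83; arXiv:1510.07128.

\bibitem{OSab} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OSpl} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003), 185--224.

\bibitem{OSpr} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.

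\bibitem{OSsy} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. 121 (2004), 1--34.

\bibitem{OSge} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

\bibitem{P} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004), 547--561.

\bibitem{Z} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\end{thebibliography}

\end{document}
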